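\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\dive}{div}

\title[A sign inequality and a symmetry result]
{A sign inequality and a short proof of a symmetry result for fractional elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic systems, fractional Laplacian, monotone solutions, stable solutions, one-dimensional symmetry}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dipierro and Pinamonti on the one-dimensional symmetry of bounded monotone or stable solutions in the plane of
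\[
\begin{cases}
(-\Delta)^{s_1}u=F_1(u,v),\\
(-\Delta)^{s_2}v=F_2(u,v),
\end{cases}
\]
for $F\in C^{1,1}_{loc}(\R^2)$ and all $s_1,s_2\in(0,1)$. The proof takes place in $\R^2$. It rests on one inequality, which controls the changes of sign of a directional derivative by the Dirichlet integral of a cutoff function. When $F$ is not of class $C^2$, the stable case needs a condition that the original proof takes for granted, and we show that this condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with bounded solutions in $\R^2$ of the system
\begin{equation}\label{syst}
\begin{cases}
(-\Delta)^{s_1}u=F_1(u,v),\\
(-\Delta)^{s_2}v=F_2(u,v).
\end{cases}
\end{equation}
Here $s_1,s_2\in(0,1)$, the potential $F$ belongs to $C^{1,1}_{loc}(\R^2)$, and subscripts on $F$ stand for partial derivatives. The fractional Laplacian and its bilinear form are
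\begin{align*}
(-\Delta)^{s_i}\phi(x)&=P.V.\int_{\R^2}\big(\phi(x)-\phi(z)\big)K_i(x-z)\,dz,\qquad K_i(h)=\frac{c_i}{|h|^{2+2s_i}},\\
\E_i(\phi,\psi)&=\frac12\iint\big(\phi(x)-\phi(z)\big)\big(\psi(x)-\psi(z)\big)K_i(x-z)\,dx\,dz,
\end{align*}
and $\E_i(\phi):=\E_i(\phi,\phi)$. The constants $c_i>0$ play no role until Section~\ref{sec:ext}. Solutions are meant in the sense of distributions, so bounded solutions of class $C^2_{loc}$ are included.

Symmetry results for \eqref{syst} belong to the circle of problems around De Giorgi's conjecture, which was settled in the plane in \cite{GG}. For local systems, the phase separation model was treated in \cite{BLWZ} and general gradient systems in \cite{FG}. For one fractional equation in the plane, the result is due to \cite{CSM} when $s=1/2$ and to \cite{CSir2,SV} for every $s\in(0,1)$.

In \cite{DP}, Dipierro and Pinamonti proved that bounded monotone or stable solutions of \eqref{syst} are one-dimensional, under a sign condition on $F_{12}$. They use the extension of \cite{CS} to pass to the problem
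\begin{equation}\label{ext}
\begin{cases}
\dive(y^{\alpha_1}\nabla U)=\dive(y^{\alpha_2}\nabla V)=0&\text{in }\R^3_+=\R^2\times(0,+\infty),\\
-y^{\alpha_1}\partial_yU=F_1(U,V),\quad -y^{\alpha_2}\partial_yV=F_2(U,V)&\text{on }\{y=0\},
\end{cases}
\end{equation}
with $\alpha_i=1-2s_i$. There they combine energy estimates with a Poincar\'e formula for the curvatures of the level sets, in the spirit of \cite{SZ,SV}. This argument was extended to any number of equations in \cite{FSi}.

A second method applies a linear Liouville theorem to the quotient of a derivative and a positive solution of the linearized problem. It is used in the half-space in \cite{CSir2,Fa1}, and without extension, for compactly supported kernels, in \cite{HRSV,Fa2}.

A third method shows that no directional derivative changes sign. It comes from \cite{SaV} and, for nonlocal energies, from \cite{CSV}; see also \cite{FSe,CCS}. The work closest to ours is \cite{GL}, where it is carried out for one equation and every $s\in(0,1)$. That proof deforms the domain, compares energies with those of the maximum and minimum of two functions, and needs an improved energy bound, obtained from $BV$ estimates and interpolation.

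\medskip

From the third method we take the goal, and the idea of measuring the interaction between the positive and negative parts of a derivative. Testing stability directly with the modulus of a derivative is not new either, see for instance \cite{CFS}. Formula \eqref{gs} below is the usual ground state representation, as in \cite{FLS}, and the logarithmic cutoff is classical.

What shortens the proof is Lemma~\ref{lem:cut}. By two integrations by parts, the error produced by a cutoff $\zeta$ is at most $C\int|\nabla\zeta|^2$, whatever the order of the operator. As a result we need no extension, level set geometry, energy estimate, domain deformation, Harnack inequality or Liouville theorem. Apart from real analysis, the proof of Theorem~\ref{T:sym} relies only on the linear H\"older estimates of \cite{Si}. The half-space appears in the last section, only to recover the formulations of \cite{DP}. The Poincar\'e formulas of that paper are neither used nor reproved.

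\medskip

We now fix the terminology. Let $\D$ be the set of points at which the second partial derivatives of $F$ exist and the two mixed ones agree. As in \cite{DP}, put
\[
\D_{uv}=\{x\in\R^2:(u(x),v(x))\in\D\},\qquad \N_{uv}=\R^2\setminus\D_{uv}.
\]

\begin{defn}
A solution of \eqref{syst} is \emph{monotone} if $u_{x_2}>0>v_{x_2}$ in $\R^2$.
\end{defn}

\begin{defn}\label{def:stable}
A solution of \eqref{syst} is \emph{stable} if
\begin{equation}\label{stable}
\E_1(\psi_1)+\E_2(\psi_2)\ge\int_{\D_{uv}}\big(F_{11}(u,v)\psi_1^2+2F_{12}(u,v)\psi_1\psi_2+F_{22}(u,v)\psi_2^2\big)
\end{equation}
for all continuous, compactly supported $\psi_1,\psi_2$ with $\E_i(\psi_i)<\infty$.
\end{defn}

In \cite{DP} stability is formulated in the half-space. That condition implies \eqref{stable}, see Lemma~\ref{lem:ext}. We work under one of the following assumptions.
\begin{itemize}
\item[(M)] $(u,v)$ is monotone, and $F_{12}(u,v)\le0$ a.e.\ in $\D_{uv}$.
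\item[(S)] $(u,v)$ is stable, $F_{12}(u,v)\ge0$ a.e.\ in $\D_{uv}$, and
\begin{equation}\label{null}
\nabla u=\nabla v=0\quad\text{a.e.\ in }\N_{uv}.
\end{equation}
\end{itemize}
Condition \eqref{null} is void if $F\in C^2$. We return to it in Remark~\ref{rem:null}.

We write $u_1=u$, $u_2=v$ and $t^-=\max\{-t,0\}$. The first statement is the inequality that takes the place of the Poincar\'e formulas.

\begin{theorem}\label{T:ineq}
Let $(u,v)$ be a bounded solution of \eqref{syst} satisfying {\rm(M)} or {\rm(S)}.

Then there is $C>0$ such that, for every $e\in S^1$ and every $0\le\zeta\in C_c^\infty(\R^2)$,
\begin{equation}\label{main}
\sum_{i=1}^2\iint\big(\partial_eu_i(x)\,\partial_eu_i(z)\big)^-\zeta(x)\zeta(z)K_i(x-z)\,dx\,dz\le C\int_{\R^2}|\nabla\zeta|^2.
\end{equation}
\end{theorem}

In the plane the right-hand side can be made arbitrarily small with $\zeta=1$ on a given ball. This gives the symmetry result \cite[Theorem 1.8]{DP}.

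\begin{theorem}\label{T:sym}
Let $(u,v)$ be a bounded solution of \eqref{syst} satisfying {\rm(M)} or {\rm(S)}.

Then there are $\omega_u,\omega_v\in S^1$ and monotone functions $u_0,v_0:\R\to\R$ such that
\[
u(x)=u_0(\omega_u\cdot x),\qquad v(x)=v_0(\omega_v\cdot x)\qquad\text{for all }x\in\R^2.
\]
If, in addition, $F_{12}$ exists and is nonzero at some point of the image of $(u,v)$, then one can take $\omega_u=\omega_v$.
\end{theorem}

Each of the two conditions under which \cite{DP} obtains $\omega_u=\omega_v$ provides such a point. We also recover the half-space version \cite[Theorem 1.7]{DP}.

\begin{theorem}\label{T:ext}
Let $(U,V)$ be a bounded weak solution of \eqref{ext}, with traces $(u,v)$ on $\{y=0\}$. Suppose that either $U_{x_2}>0>V_{x_2}$ in $\R^3_+$ and $F_{12}(u,v)\le0$ a.e.\ in $\D_{uv}$, or {\rm(S)} holds.

Then $U(x,y)=U_0(\omega_u\cdot x,y)$ and $V(x,y)=V_0(\omega_v\cdot x,y)$ for suitable $\omega_u,\omega_v\in S^1$ and $U_0,V_0:\R\times[0,+\infty)\to\R$.
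\end{theorem}

\begin{rem}\label{rem:null}
Condition \eqref{null} is not among the hypotheses in \cite{DP}. It is used in the proofs there, as a consequence of the fact that $\R^2\setminus\D$ has measure zero. This deduction is valid for one function but not for a pair, whose image may itself be a null set.

Without \eqref{null} the stable case is false. Let $\lambda$ be the value of the symbol of $(-\Delta)^{s_1}$ on the unit circle, and take
\[
F(a,b)=\tfrac\lambda2a^2+b|b|,\qquad u(x)=\cos x_1+\cos x_2,\qquad v\equiv0.
\]
Then $(u,v)$ solves \eqref{syst} and $F_{12}\equiv0$. Since $F_{22}(a,0)$ does not exist, $\D_{uv}$ is empty, so both \eqref{stable} and the stability condition of \cite{DP} hold trivially. Yet $u$ is not one-dimensional.

Thus \eqref{null} is a correction to the statement, and it concerns only stable solutions with $F\notin C^2$. The monotone case is proved below with no additional assumption.
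\end{rem}

\section{Regularity theory for the system \eqref{syst}}

In Sections 2--6, $(u,v)$ is a bounded solution of \eqref{syst} and $f_i:=F_i(u,v)$.

We use the following form of \cite[Propositions 2.8 and 2.9]{Si}, in which all H\"older norms are global. Let $w$ be bounded and $(-\Delta)^sw\in C^{0,\gamma}(\R^2)$ with $\gamma\in[0,1]$, where $\gamma=0$ means $L^\infty$. Then $w\in C^\beta(\R^2)$ for every non-integer $0<\beta<\min\{\gamma+2s,2\}$.

\begin{lemma}\label{lem:reg}
There is $\beta_i\in(s_i,1)$ such that $u_i\in C^{1,\beta_i}(\R^2)$. In particular $\nabla u_i$ is bounded and $f_i$ is Lipschitz. Moreover, for every $e\in S^1$,
\begin{equation}\label{lin}
\E_i(\partial_eu_i,\xi)=\int_{\R^2}\xi\,\partial_ef_i\qquad\text{for all }\xi\in C_c^{0,\beta_i}(\R^2).
\end{equation}
\end{lemma}

\begin{proof}
If $u,v\in C^{0,\gamma}$, then $f_1,f_2\in C^{0,\gamma}$. Starting from $\gamma=0$, each use of the result above therefore raises $\gamma$ by $\min\{s_1,s_2\}$, until $u$ and $v$ are Lipschitz. One more use, with $\gamma=1$, gives the first claim.

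For $\xi\in C_c^\infty$, we get \eqref{lin} by testing \eqref{syst} with $\partial_e\xi$ and integrating by parts. For general $\xi$, mollify it and use dominated convergence, noting that $\min\{1,|h|^{2\beta_i}\}K_i(h)$ is integrable.
\end{proof}

\section{Some useful lemmas}

We begin with an identity that will be used for two different purposes.

\begin{lemma}\label{lem:gs}
Let $\phi=\partial_eu_i+c$, with $e\in S^1$ and $c\in\R$, and let $\eta\in C_c^{0,\beta_i}(\R^2)$. Then
\begin{equation}\label{gs}
\E_i(\eta\phi)=\int_{\R^2}\eta^2\phi\,\partial_ef_i+\frac12\iint\phi(x)\phi(z)\big(\eta(x)-\eta(z)\big)^2K_i(x-z)\,dx\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Integrate the identity $(ta-rb)^2=(a-b)(t^2a-r^2b)+ab(t-r)^2$, with $a=\phi(x)$, $b=\phi(z)$, $t=\eta(x)$, $r=\eta(z)$. Then apply \eqref{lin} with $\xi=\eta^2\phi$.
\end{proof}

Next we estimate the last term in \eqref{gs}. It is important not to put absolute values on the derivatives.

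\begin{lemma}\label{lem:cut}
Let $K(h)=|h|^{-2-2s}$ with $s\in(0,1)$, and let $w\in C^1(\R^2)$ be bounded together with its gradient. Then, for all $e\in S^1$ and $\zeta\in C_c^\infty(\R^2)$,
\[
\Big|\iint\partial_ew(x)\,\partial_ew(z)\big(\zeta(x)-\zeta(z)\big)^2K(x-z)\,dx\,dz\Big|\le C_s\|w\|_{W^{1,\infty}}^2\int_{\R^2}|\nabla\zeta|^2.
\]
\end{lemma}

\begin{proof}
Put $h=x-z$ and $d=\zeta(x)-\zeta(z)$. For fixed $h\neq0$, the functions
\begin{equation}\label{three}
\partial_e\zeta(x),\qquad\partial_e\zeta(z),\qquad d/|h|
\end{equation}
have norm at most $\|\nabla\zeta\|_{L^2}$ in $L^2(dx)$.

Split $K=(K-J)+J$, with $J(h)=(1+|h|^2)^{-1-s}$. Since $0\le K-J\le\min\{K,\,2|h|^{-4-2s}\}$, the first part contributes at most
\[
\|\nabla w\|_{L^\infty}^2\,\|\nabla\zeta\|_{L^2}^2\int_{\R^2}|h|^2(K-J)\,dh,
\]
and this integral is finite.

The function $d^2J(x-z)$ is smooth, and it is integrable in $\R^4$ together with its derivatives. Integrating by parts once in $x$ and once in $z$, we write the contribution of $J$ as
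\[
-\iint w(x)w(z)\Big[2\,\partial_e\zeta(x)\,\partial_e\zeta(z)\,J+2d\,\big(\partial_e\zeta(x)+\partial_e\zeta(z)\big)\,\partial_eJ+d^2\,\partial_e^2J\Big]dx\,dz.
\]
By \eqref{three} and the Cauchy--Schwarz inequality, its modulus is at most
\[
\|w\|_{L^\infty}^2\,\|\nabla\zeta\|_{L^2}^2\int_{\R^2}\big(2J+4|h|\,|\nabla J|+|h|^2|D^2J|\big)\,dh.
\]
This integral is finite too, because its integrand is bounded by $CJ$.
\end{proof}

From now on, given $e\in S^1$, we set $\phi_i:=\partial_eu_i$. The two lemmas reduce Theorem~\ref{T:ineq} to a lower bound for the energy of $\zeta|\phi_i|$.

\begin{lemma}\label{lem:red}
Suppose that, for all $e\in S^1$ and $0\le\zeta\in C_c^\infty(\R^2)$,
\begin{equation}\label{key}
\sum_{i=1}^2\E_i(\zeta|\phi_i|)\ge\sum_{i=1}^2\int_{\R^2}\zeta^2\phi_i\,\partial_ef_i.
\end{equation}
Then \eqref{main} holds.
\end{lemma}

\begin{proof}
Since $(a-b)^2-(|a|-|b|)^2=4(ab)^-$, twice the left-hand side of \eqref{main} equals
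\[
\sum_i\big(\E_i(\zeta\phi_i)-\E_i(\zeta|\phi_i|)\big)\le\sum_i\Big(\E_i(\zeta\phi_i)-\int_{\R^2}\zeta^2\phi_i\,\partial_ef_i\Big).
\]
By Lemmas~\ref{lem:gs} and~\ref{lem:cut}, the last sum is at most $C\int|\nabla\zeta|^2$.
\end{proof}

\section{Monotone solutions and proof of Theorem \ref{T:ineq} under (M)}\label{sec:mon}

Let $p_i=\partial_{x_2}u_i$ and $g_i=\partial_{x_2}f_i$. We apply \eqref{gs} in the direction $x_2$, with $\phi=p_i$ and $\eta=\zeta|\phi_i|/p_i$. The double integral is nonnegative because $p_i$ has a sign, so
\begin{equation}\label{picone}
\E_i(\zeta|\phi_i|)\ge\int_{\R^2}\zeta^2\,\frac{\phi_i^2\,g_i}{p_i}.
\end{equation}
Hence \eqref{key} follows once we show that
\begin{equation}\label{point}
\sum_{i=1}^2\Big(\frac{\phi_i^2\,g_i}{p_i}-\phi_i\,\partial_ef_i\Big)\ge0\qquad\text{a.e.\ in }\R^2.
\end{equation}
By Rademacher's theorem, it is enough to consider points $x$ at which $f_1$ and $f_2$ are differentiable. There are two cases.

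\smallskip
(a) \emph{$\nabla u(x)$ and $\nabla v(x)$ are linearly dependent.} Then both are orthogonal to some $\tau\in S^1$. As $F_i$ is locally Lipschitz, $\partial_\tau f_i(x)=0$ as well. So $\nabla f_i(x)$ and $\nabla u_i(x)$ are parallel, which gives $\phi_ig_i=p_i\,\partial_ef_i$. Both terms of the sum in \eqref{point} vanish.

\smallskip
(b) \emph{$\nabla u(x)$ and $\nabla v(x)$ are linearly independent.} Then $(u,v)$ is a $C^1$ diffeomorphism near $x$, and $\nabla F=(f_1,f_2)\circ(u,v)^{-1}$ is differentiable at $(u(x),v(x))$. Thus $x\in\D_{uv}$ and the chain rule holds at $x$:
\[
g_i=F_{i1}p_1+F_{i2}p_2,\qquad\partial_ef_i=F_{i1}\phi_1+F_{i2}\phi_2.
\]
The sum in \eqref{point} is therefore
\[
F_{12}(u,v)\,p_1p_2\Big(\frac{\phi_1}{p_1}-\frac{\phi_2}{p_2}\Big)^2,
\]
which by (M) is nonnegative at almost all such points.

\smallskip
This proves \eqref{key}, and Lemma~\ref{lem:red} gives \eqref{main}.\qed

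\section{Stable solutions and proof of Theorem \ref{T:ineq} under (S)}

We first observe that
\begin{equation}\label{chain}
\partial_ef_i=F_{i1}(u,v)\phi_1+F_{i2}(u,v)\phi_2\qquad\text{a.e.\ in }\D_{uv}.
\end{equation}
This is clear if $F\in C^2$. In general, let $G_t(x)=F_i(u(x),v(x-te))$ and consider the uniformly bounded functions
\[
\frac{G_t(x+te)-G_t(x)}{t}=\frac{F_i(u(x+te),v(x))-F_i(u(x),v(x-te))}{t}.
\]
As $t\to0$, we have $G_t\to f_i$ uniformly. So these functions tend to $\partial_ef_i$ in distributions, and hence weakly$^*$ in $L^\infty$. Adding and subtracting $f_i(x)$ in the numerator, we see that they tend pointwise in $\D_{uv}$ to the right-hand side of \eqref{chain}. The two limits must agree a.e.\ in $\D_{uv}$.

Now take $\psi_i=\zeta|\phi_i|\in C_c^{0,\beta_i}$ in \eqref{stable}. Using in turn $F_{12}\ge0$, \eqref{chain} and \eqref{null}, we obtain
\begin{align*}
\sum_i\E_i(\zeta|\phi_i|)&\ge\int_{\D_{uv}}\zeta^2\big(F_{11}\phi_1^2+2F_{12}\phi_1\phi_2+F_{22}\phi_2^2\big)\\
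&=\sum_i\int_{\D_{uv}}\zeta^2\phi_i\,\partial_ef_i=\sum_i\int_{\R^2}\zeta^2\phi_i\,\partial_ef_i.
\end{align*}
This is \eqref{key}, and Lemma~\ref{lem:red} applies again.\qed

\section{Proof of Theorem \ref{T:sym}}\label{sec:sym}

Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,+\infty)$. For $R>1$ let $\zeta_R(x)=\chi(\log|x|/\log R)$. Then $\zeta_R=1$ in $B_R$ and
\[
\int_{\R^2}|\nabla\zeta_R|^2=\frac{2\pi}{\log R}\int_1^2|\chi'|^2.
\]
We insert $\zeta_R$ in \eqref{main} and let $R\to+\infty$. Since $K_i>0$ and $\nabla u_i$ is continuous, we find
\begin{equation}\label{sign}
\partial_eu_i(x)\,\partial_eu_i(z)\ge0\qquad\text{for all }x,z\in\R^2\text{ and }e\in S^1.
\end{equation}

If $u$ is constant, any $\omega_u$ will do. Otherwise, choose $z$ with $\nabla u(z)\ne0$ and set $\omega_u=\nabla u(z)/|\nabla u(z)|$. By \eqref{sign}, $\partial_eu\ge0$ in $\R^2$ whenever $e\cdot\omega_u>0$. Letting $e\to\pm\omega_u^\perp$ gives $\omega_u^\perp\cdot\nabla u\equiv0$. Hence $u(x)=u_0(\omega_u\cdot x)$ with $u_0$ nondecreasing. The same argument applies to $v$.

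\medskip
We turn to the last assertion. It is clear if $u$ or $v$ is constant, or if $\omega_u=\pm\omega_v$. In the remaining case, $t=\omega_u\cdot x$ and $t'=\omega_v\cdot x$ are coordinates on $\R^2$, and the image of $(u,v)$ is the product of the nondegenerate intervals $u_0(\R)$ and $v_0(\R)$. The fractional Laplacian commutes with translations, so by \eqref{syst} the function $F_1(u_0(t),v_0(t'))$ does not depend on $t'$. Likewise $F_2(u_0(t),v_0(t'))$ does not depend on $t$. Thus the mixed derivatives of $F$ vanish at every point of the image where they exist, contrary to the assumption.\qed

\section{The extension problem and proof of Theorem \ref{T:ext}}\label{sec:ext}

For a bounded continuous function $\psi$ on $\R^2$, let $\Psi(\cdot,y)$ be its convolution with the multiple of $y^{2s_i}(|x|^2+y^2)^{-1-s_i}$ that has integral one. We call $\Psi$ the Poisson extension of $\psi$, and we recall two standard facts.
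\begin{itemize}
\item[(i)] $\Psi$ is the only bounded solution of $\dive(y^{\alpha_i}\nabla\Psi)=0$ in $\R^3_+$ that is continuous up to $\{y=0\}$ and equals $\psi$ there \cite[Corollary 3.5 and Remark 3.8]{CSir}.
\item[(ii)] For a suitable choice of $c_i$, one has $-y^{\alpha_i}\partial_y\Psi\to(-\Delta)^{s_i}\psi$ as $y\to0$ if $\psi\in C^2$, and $\int_{\R^3_+}y^{\alpha_i}|\nabla\Psi|^2=\E_i(\psi)$ if $\psi\in H^{s_i}$ \cite[Section 3]{CS}.
\end{itemize}
We fix $c_i$ in this way. It is the normalization implicit in the passage from \eqref{syst} to \eqref{ext}.

The stability condition of \cite{DP} is \eqref{stable} with $\E_i(\psi_i)$ replaced by $\int_{\R^3_+}y^{\alpha_i}|\nabla\xi_i|^2$ and $\psi_i$ replaced by $\xi_i(\cdot,0)$. The test functions $\xi_i$ are bounded, locally Lipschitz in $\R^3_+$, of bounded support and of finite energy.

\begin{lemma}\label{lem:ext}
The stability condition of \cite{DP} implies \eqref{stable}.
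\end{lemma}

\begin{proof}
Let $\psi_i$ be as in Definition~\ref{def:stable}. Its Poisson extension satisfies $|\Psi_i(X)|\le C|X|^{-2}$ for large $X=(x,y)$. Take $\xi_i=\theta_R\Psi_i$, where $\theta_R(X)=\chi(|X|/R)$ and $\chi$ is as in Section~\ref{sec:sym}. For large $R$ we have $\xi_i(\cdot,0)=\psi_i$ and
\[
\int_{\R^3_+}y^{\alpha_i}\Psi_i^2\,|\nabla\theta_R|^2\le CR^{\alpha_i-3}.
\]
By (ii), the energy of $\xi_i$ tends to $\E_i(\psi_i)$ as $R\to+\infty$.
\end{proof}

A bounded weak solution of \eqref{ext} is a pair of bounded functions $U_1=U$, $U_2=V$, with $y^{\alpha_i}|\nabla U_i|^2$ integrable on bounded sets, such that
\[
\int_{\R^3_+}y^{\alpha_i}\nabla U_i\cdot\nabla\xi=\int_{\R^2}F_i(u,v)\,\xi(\cdot,0)\qquad\text{for all }\xi\in C_c^\infty(\R^3).
\]

\begin{proof}[Proof of Theorem \ref{T:ext}]
Denote by a superscript $\delta$ the mollification in $x$. The functions $\nabla_xU^\delta$ and $\Delta_xU^\delta$ are bounded, and
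\[
\partial_y(y^{\alpha_1}\partial_yU^\delta)=-y^{\alpha_1}\Delta_xU^\delta.
\]
Since $y^{\pm\alpha_1}$ are integrable at $0$, both $y^{\alpha_1}\partial_yU^\delta$ and $U^\delta$ are continuous up to $\{y=0\}$, where they equal $-f_1^\delta$ and $u^\delta$. By (i) and (ii), $U^\delta$ is the Poisson extension of $u^\delta$ and $(-\Delta)^{s_1}u^\delta=f_1^\delta$. We let $\delta\to0$ and argue likewise for $V$. It follows that $(u,v)$ solves \eqref{syst} and that $U,V$ are the Poisson extensions of $u,v$.

It is therefore enough to show that $u$ and $v$ are one-dimensional. Under (S) this is Theorem~\ref{T:sym}.

In the monotone case, the strict inequalities are assumed only for $y>0$. In the notation of Section~\ref{sec:mon}, they give $p_1\ge0\ge p_2$, with neither function identically zero. We check that \eqref{key} still holds.

In case (a) of Section~\ref{sec:mon} we have $\phi_1^2g_1=p_1\phi_1\partial_ef_1$, and in case (b) we have $g_1\ge F_{11}p_1$ a.e. Hence $\phi_1^2g_1\ge-Cp_1$ a.e.\ in $\R^2$. Put $\xi=\zeta|\phi_1|$ and $q=p_1+\varepsilon$, with $\varepsilon>0$. By \eqref{gs},
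\[
\E_1(\xi)=\int_{\R^2}\frac{\xi^2g_1}{q}+\frac12\iint q(x)q(z)\Big(\frac{\xi(x)}{q(x)}-\frac{\xi(z)}{q(z)}\Big)^2K_1(x-z)\,dx\,dz.
\]
The first integrand is at least $-C\zeta^2$, so the double integral stays bounded as $\varepsilon\to0$. Its integrand tends to $+\infty$ where $p_1(x)=0$, $\xi(x)>0$ and $p_1(z)>0$. By Fatou's lemma, $\xi=0$ a.e.\ in $\{p_1=0\}$. Since $e$ and $\zeta$ are arbitrary, $\nabla u=0$ a.e.\ in $\{p_1=0\}$.

Fatou's lemma for the first integral now gives \eqref{picone} for $i=1$, with the integrand read as zero where $p_1=0$. The same holds for $i=2$, using $q=p_2-\varepsilon$.

With this convention \eqref{point} remains true. Indeed, almost every point with $p_1p_2=0$ falls under case (a), and there a term with $p_i=0$ vanishes because $\phi_i=0$. Thus \eqref{key} holds, and we conclude by Lemma~\ref{lem:red} and the argument of Section~\ref{sec:sym}.
\end{proof}

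\end{document}
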